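\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title[The intersection homology $D$--module]{A short construction of the
intersection homology $D$--module in finite characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

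\section{Introduction}

Let $Y$ be an irreducible subvariety of codimension $c$ in a smooth variety
$X$. Over the complex numbers, Brylinski and Kashiwara \cite{BK} singled out
a simple $\Dd_X$--submodule of $\Hh^c_Y(\Oo_X)$ which corresponds to the
intersection homology of $Y$. Blickle's dissertation \cite{Bl01} establishes
the local analog in characteristic $p$. Our goal is an elementary proof of
that result, in the following form.

\begin{maintheorem}
Let $R$ be a regular ring of characteristic $p>0$ which is free of finite
rank over $R^p$, for example a regular $F$--finite local ring. Let $I$ be a
prime ideal of height $c$ and $A=R/I$. Then $H^c_I(R)$ has a nonzero
$D_R$--submodule $\Ll(A,R)$ which lies in every nonzero $D_R$--submodule. In
particular, $\Ll(A,R)$ is the unique simple $D_R$--submodule of $H^c_I(R)$.
\end{maintheorem}

This contains \cite[Main Theorem 2]{Bl01}, where $R$ is local and $A$ is
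analytically irreducible, so that $I$ is prime.

The idea is as follows. The elements of $H^c_I(R)$ killed by $I$ form a
module $\omega$ which can be viewed as an ideal of $A$. Taking coordinates
over $R^p$ defines an operation $C$ on the submodules of $\omega$, and the
iterates of $C$ control the action of $D_R$. A pair of dual bases for the
fraction field of $A$ gives one element $g\neq0$ such that
\[
   g\,\fa\subseteq C(\fa)^2\qquad\text{for all }\fa\subseteq\omega .
\]
From this inclusion, the ascending chain condition and the determinant trick
show that every nonzero $D_R$--submodule contains $g^3\omega$. Existence and
uniqueness are thus proved together, and with explicit generators.

The same computation recovers the description of $\Ll(A,R)$ and the
simplicity criterion of \cite{Bl01}.

\begin{theorem*}
Suppose in addition that $(R,m)$ is local, and let $d=\dim A$. Then
$\Ll(A,R)$ is the union of the Frobenius powers of the parameter test module
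$\tau_{\omega_A}$. The module $H^c_I(R)$ is $D_R$--simple if and only if the
tight closure of zero in $H^d_m(A)$ is $F$--nilpotent.
\end{theorem*}

\subsection{Earlier constructions of $\Ll(A,R)$}
The proof in \cite{Bl01} passes to the completion and then to a large
algebraically closed ground field. It combines tight closure theory, a Matlis
duality for modules with Frobenius action, Lyubeznik's finite length theorems
\cite{Lyu}, and a comparison of Frobenius simplicity with $D_R$--simplicity.
That comparison (Main Theorem 1 of \cite{Bl01}) is neither needed nor reproved
here.

The shortest earlier proof we know is in Blickle's article \cite{Bl04}, which
also treats irreducible subvarieties globally. There a simple submodule exists
because $H^c_I(R)$ has finite length over $D_R$, and it is unique because local
cohomology is simple over the smooth locus of $Y$. The difficulty then lies in
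the finite length theorem \cite[5.7, 5.8]{Lyu}, which builds on the theory of
$F$--finite modules and their finite length \cite[3.2]{Lyu}. Our proof uses no
finite length or other descending chain statement, no form of Kashiwara's
equivalence, nothing about the regular locus of $A$, and no duality or tight
closure.

Several of our ingredients have precedents. Lemma \ref{lem.coord} is a
concrete form of Frobenius descent. It is the version for $H^c_I(R)$ of the
calculus of the ideals $I_s(f)$ of \`Alvarez Montaner, Blickle and Lyubeznik
\cite[\S3]{AMBL}. The operation $C$ belongs to the theory of Cartier modules
\cite{BB,Bl13}, which Takeuchi \cite{Tak} has recently applied to the
$D$--module structure of unit modules. Proposition \ref{prop.tau} is a form
of the existence of test elements, due to Hochster and Huneke \cite{HH89}
(see also \cite{ST}), and our handling of the powers of $g$ follows their
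pattern. The usual proofs of that result start from Frobenius splittings on
the regular locus. We replace this step by Lemma \ref{lem.g}, whose dual bases
are in the spirit of the discriminant argument of \cite[\S6]{HH90}. This
replacement, and the direct passage from Proposition \ref{prop.tau} to the
Main Theorem, are the simplifications we offer.

\subsection{Outline}
Section \ref{sec.frob} fixes notation and proves two preparatory lemmas.
Section \ref{sec.main} proves the Main Theorem. Section \ref{sec.appl}, on
which that proof does not depend, derives the second theorem above and treats
completion and globalization.

\section{Modules with Frobenius action}\label{sec.frob}

In this section we express the action of $D_R$ on local cohomology in
coordinates, and we locate an ideal of $A$ inside $H^c_I(R)$.

\subsection{Notation and generalities}
Rings are noetherian. Throughout, $R$, $I$ and $A$ are as in the Main Theorem,
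$K$ is the fraction field of $A$, $H=H^c_I(R)$, and $q=p^e$. By Kunz's theorem
\cite{Kunz} the Frobenius of a regular ring is flat. This is why a regular
$F$--finite local ring is free over its subring of $p$th powers. The ring of
differential operators of an $F$--finite ring is
\[
   D_R=\bigcup_e D^{(e)}_R,\qquad D^{(e)}_R=\End_{R^q}(R),
\]
see \cite[1.4.9]{Yek}.

Since $R$ is free over $R^p$, it has a finite basis $(b_i)$ over $R^q$. Every
element $x$ of a localization $R_f$ is uniquely a sum $\sum b_ix_i^q$ with
$x_i\in R_f$, and $\delta\in D^{(e)}_R$ sends it to $\sum\delta(b_i)x_i^q$.
These expansions commute with the differentials of a \v{C}ech complex, so they
pass to its cohomology. Write $F$ for the Frobenius action on local
cohomology. Then each element $x$ of $H$, or of any other local cohomology
module of $R$, has a unique expansion
\begin{equation}\label{eq.coord}
   x=\sum_i b_iF^e(x_i),\qquad\text{and}\qquad
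   \delta x=\sum_i\delta(b_i)F^e(x_i)\quad\text{for }\delta\in D^{(e)}_R .
\end{equation}
We call the $x_i$ the \emph{coordinates of level $e$} of $x$. They are
additive in $x$, and the coordinates of $r^qx$ are the $rx_i$.

\subsection{$D_R$--submodules and coordinates}
For an $R$--submodule $M\subseteq H$, let $M^{[q]}$ be the $R$--span of
$F^e(M)$. Let $C^e(M)$ be the $R$--span of the coordinates of level $e$ of all
elements of $M$, and put $C=C^1$.

\begin{lemma}\label{lem.coord}
Let $M$ and $N$ be $R$--submodules of $H$.
\begin{enumerate}
\item[(a)] $M\subseteq N^{[q]}$ if and only if $C^e(M)\subseteq N$. Hence
$C^e$ does not depend on the basis and is the $e$th iterate of $C$.
\item[(b)] $C^e(r^qM)=r\,C^e(M)$ for $r\in R$.
\item[(c)] $D^{(e)}_RM=C^e(M)^{[q]}$. Hence $C^e(N)\subseteq C^e(M)$ implies
$N\subseteq D_RM$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r=\sum b_ir_i^q$, then $rF^e(x)=\sum b_iF^e(r_ix)$. So $N^{[q]}$ consists
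of the elements whose coordinates lie in $N$. Together with
$(N^{[q]})^{[p]}=N^{[pq]}$ this gives (a). Part (b) holds because the
coordinates of $r^qx$ are the $rx_i$.

In (c), the inclusion $\subseteq$ follows from \eqref{eq.coord}. Conversely,
the operator that sends $b_i$ to $r$ and the other basis elements to $0$ sends
$x$ to $rF^e(x_i)$. Finally, $N\subseteq C^e(N)^{[q]}$ by (a), which gives the
last claim.
\end{proof}

\begin{lemma}\label{lem.omega}
Let $\omega=\Ann_HI$. Every nonzero $R$--submodule of $H$ has nonzero
intersection with $\omega$, and $C(\omega)\subseteq\omega$. Moreover
$\omega\cong\Ext^c_R(A,R)$, and this module is isomorphic to a nonzero ideal
of $A$.
\end{lemma}

\begin{proof}
The first claim holds because each element of $H$ is killed by a power of $I$.
The second holds because $r\,C(\omega)=C(r^p\omega)=0$ for $r\in I$.

The rest is standard. Choose a regular sequence $f_1,\dots,f_c$ in $I$. Since
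$H^j_I(R)=0$ for $j<c$, and by \cite[1.2.4]{BH}, we have
\[
   \omega=\Hom_R(A,H)\cong\Ext^c_R(A,R)\cong\Hom_R(A,R/(f_1,\dots,f_c)).
\]
All associated primes of $R/(f_1,\dots,f_c)$ have height $c$, so $I$ is the
only one that contains $I$. Thus $\omega$ is a finitely generated torsion free
$A$--module. Its rank is one because $\Ext^c_{R_I}(K,R_I)\cong K$.
\end{proof}

We fix an embedding $\omega\subseteq A$. Submodules of $\omega$ are then
ideals of $A$, and \emph{products and ordinary powers are formed in $A$}. The
operations $F$, $C$ and $(\ )^{[q]}$ keep their meaning in $H$.

\section{The unique simple $D_R$--submodule of $H^c_I(R)$}\label{sec.main}

We first prove the inclusion announced in the introduction. It yields a
smallest nonzero submodule of $\omega$ fixed by $C$, and that submodule
generates $\Ll(A,R)$.

\subsection{The test module}

\begin{lemma}\label{lem.g}
There is a nonzero $g\in A$ such that $g\,\fa\subseteq C(\fa)^2$ for every
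submodule $\fa\subseteq\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq.coord}, some coordinate map of level one restricts to a nonzero
map $\kappa\colon\omega\to\omega$. It is additive and satisfies
$\kappa(a^pz)=a\kappa(z)$. Every element of $K$ has the form $z/s^p$ with
$z\in\omega$ and $0\ne s\in A$, so $T(z/s^p)=\kappa(z)^p/s^p$ defines a
nonzero $K^p$--linear map $T\colon K\to K^p$.

As $K$ is a field, the bilinear form $T(xy)$ on the finite dimensional
$K^p$--space $K$ is nondegenerate. Choose a basis $(u_j)$ of this space inside
$A$, and let $(v_j)$ be the dual basis, so that $z=\sum T(u_jz)v_j$ for all
$z\in K$. Choose $0\neq g\in A$ with all $gv_j\in A$. Then
\begin{equation}\label{eq.dual}
   gz=\sum_j(gv_j)\,\kappa(u_jz)^p\qquad\text{for all }z\in\omega .
\end{equation}
If $z\in\fa$, then each $\kappa(u_jz)$ lies in $C(\fa)$. Since $p\geq2$, the
lemma follows.
\end{proof}

\begin{proposition}\label{prop.tau}
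Let $g$ be any element as in Lemma \ref{lem.g}. For $e\gg0$ the module
$\tau=C^e(g^3\omega)$ is independent of $e$. It contains $g^3\omega$ and
satisfies $C(\tau)=\tau$. For every nonzero submodule $\fa\subseteq\omega$ we
have
\[
   \tau\subseteq C^e(\fa)\qquad\text{for all }e\gg0 .
\]
\end{proposition}

\begin{proof}
Let $\fa\neq0$. Lemma \ref{lem.g} gives $g\fa\subseteq C(\fa)$, so by Lemma
\ref{lem.coord}(b)
\[
   g^2\fa\subseteq g\,C(\fa)=C(g^p\fa)\subseteq C(g^2\fa).
\]
Hence the ideals $C^e(g^2\fa)$ form an ascending chain. Its stable value $\fb$
contains $g^2\fa\neq0$ and satisfies $C(\fb)=\fb$. The case $\fa=g\omega$
gives the first assertions about $\tau$.

Now apply Lemma \ref{lem.g} to $\fb$, which gives
$g\,\fb\subseteq\fb\cdot\fb$. By the determinant trick
\cite[Theorem 2.1]{Mat}, some element $g^k+a_1g^{k-1}+\dots+a_k$ with all
$a_i\in\fb$ annihilates $\fb$. As $A$ is a domain, this element is zero, and
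so $g^k\in\fb$. The ascending chain for $\fa=\omega$ shows that
$g^2\omega\subseteq C^e(g^2\omega)\subseteq C^e(\omega)$. Thus, once
$q\geq k$,
\[
   g^3\omega\subseteq g\,C^e(\omega)=C^e(g^q\omega)\subseteq C^e(\fb)=\fb .
\]
For $e\gg0$ we conclude that
$\tau=C^e(g^3\omega)\subseteq\fb=C^e(g^2\fa)\subseteq C^e(\fa)$.
\end{proof}

In particular $\tau$ is the smallest nonzero submodule of $\omega$ fixed by
$C$. It therefore depends on none of our choices.

\subsection{Proof of the Main Theorem}
Put $\Ll(A,R)=D_R\,\tau$, which is nonzero. Let $N$ be any nonzero
$D_R$--submodule of $H$. Then $\fa=N\cap\omega$ is nonzero by Lemma
\ref{lem.omega}. For $e\gg0$, Proposition \ref{prop.tau} gives
$C^e(\tau)=\tau\subseteq C^e(\fa)$. By Lemma \ref{lem.coord}(c) we get
$\tau\subseteq D_R\,\fa\subseteq N$, that is, $\Ll(A,R)\subseteq N$. \qed

\medskip
Being simple, $\Ll(A,R)$ is generated by any nonzero element of $g^3\omega$.

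\section{Construction of $\Ll(A,R)$ and applications}\label{sec.appl}

We now deduce the finer statements about $\Ll=\Ll(A,R)$ from Proposition
\ref{prop.tau}. Apart from small differences in the hypotheses, they are due
to Blickle \cite{Bl01,Bl04}.

\subsection{The Frobenius structure}
Let $F^{e*}$ denote base change along the $e$th power of the Frobenius of $R$.
By \eqref{eq.coord}, the map $r\otimes x\mapsto rF^e(x)$ identifies $F^{e*}N$
with $N^{[q]}$ for every submodule $N\subseteq H$. Thus $N$ is a \emph{unit
$R[F^e]$--submodule} exactly when $N^{[q]}=N$. The inclusion
$\omega\subseteq\omega^{[p]}$ becomes the map
\[
   \beta\colon\omega\to F^*\omega,\qquad w\mapsto\sum b_i\otimes w_i .
\]

\begin{theorem}\label{thm.union}
The module $\Ll$ is the increasing union of the $\tau^{[q]}$. In other words,
it is the direct limit of $\tau\to F^*\tau\to F^{2*}\tau\to\cdots$ under the
maps induced by $\beta$. For each $e\geq1$ it is the unique simple unit
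$R[F^e]$--submodule of $H$.
\end{theorem}

\begin{proof}
Lemma \ref{lem.coord}(c) gives $D^{(e)}_R\tau=\tau^{[q]}$. This proves the
first assertion and shows that $\Ll^{[p]}=\Ll$. If $0\neq N=N^{[q]}$, then
$N=N^{[q^k]}$ for all $k$, so $N$ is stable under $D^{(ek)}_R$ by
\eqref{eq.coord}. Hence $N$ is a $D_R$--submodule and contains $\Ll$.
\end{proof}

\subsection{Tight closure and simplicity of $H^c_I(R)$}
In this subsection $(R,m)$ is local of dimension $n$, $d=n-c$, and
$E=H^n_m(R)$ is the injective hull of the residue field. Local duality
\cite[Theorem 6.3]{Har} states that the Yoneda pairing
$\langle\ ,\ \rangle\colon\omega\times H^d_m(A)\to E$ induces an isomorphism
$H^d_m(A)\cong\Hom_R(\omega,E)$. For a submodule $\fa\subseteq\omega$, let
$\fa^\perp$ be its annihilator in $H^d_m(A)$. Since $E$ is an injective
cogenerator, $\fa$ is in turn the annihilator of $\fa^\perp$ in $\omega$.

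The tight closure of zero, $0^*\subseteq H^d_m(A)$, consists of those $\eta$
for which there is a nonzero $s\in A$ with $sF^e(\eta)=0$ for all $e\gg0$. The
\emph{parameter test module} $\tau_{\omega_A}$ is the annihilator of $0^*$ in
the canonical module $\omega_A=\omega$.

\begin{lemma}\label{lem.perp}
If $w\in\omega$ has coordinates $w_i$ of level $e$, then
\[
   \langle w,F^e(\eta)\rangle=\sum_i b_iF^e\langle w_i,\eta\rangle .
\]
Consequently $C^e(\fa)^\perp=\{\eta\mid F^e(\eta)\in\fa^\perp\}$ for every
submodule $\fa\subseteq\omega$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_d\in R$ lift a system of parameters of $A$, and let $y$ be
their product. Consider the double \v{C}ech complex on the $y_j$ and on
generators of $I$. As $H^j_I(R)=0$ for $j<c$, it has an $R$--linear edge map
$\varepsilon\colon H^d_m(H)\to E$. This map commutes with $F$, because $F$
acts on the double complex. The Yoneda pairing with $w$ is the map induced by
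$w\colon A\to H$, followed by $\varepsilon$. That is,
$\langle w,\eta\rangle=\varepsilon[aw/y^k]$ for $\eta=[a/y^k]$. Hence
\[
   \langle w,F^e(\eta)\rangle=\varepsilon\Bigl[\frac{a^qw}{y^{kq}}\Bigr]
   =\sum_i b_i\,\varepsilon\Bigl[\frac{F^e(aw_i)}{y^{kq}}\Bigr]
   =\sum_i b_iF^e\langle w_i,\eta\rangle .
\]
By uniqueness of coordinates in $E$, this vanishes if and only if all
$\langle w_i,\eta\rangle$ vanish.
\end{proof}

For $e=1$ the formula says that $\beta$ is dual to the Frobenius structure map
$F^*H^d_m(A)\to H^d_m(A)$. So Theorem \ref{thm.union} and the next result give
exactly the description of $\Ll$ in \cite{Bl01}.

\begin{theorem}\label{thm.tight}
We have $\tau^\perp=0^*$ and $\tau=\tau_{\omega_A}$. The module $H$ is
$D_R$--simple if and only if $F^e(0^*)=0$ for some $e$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.perp}, $sF^e(\eta)=0$ if and only if
$\eta\in C^e(s\omega)^\perp$. For $s\neq0$ and $e\gg0$ we have
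$C^e(s\omega)\supseteq\tau$, with equality when $s=g^3$. Hence
$0^*=\tau^\perp$, and so $\tau=\tau_{\omega_A}$.

Each $x\in H$ is killed by the $q$th powers of the elements of $I$ for some
$q$, and then its coordinates lie in $\omega$. Thus $H=\bigcup\omega^{[q]}$.
Since $\Ll$ is stable under $F$, we have $H=\Ll$ if and only if
$\omega\subseteq\Ll$. As $\omega$ is finitely generated, this means that
$\omega\subseteq\tau^{[q]}$ for some $q$, or equivalently that
$C^e(\omega)\subseteq\tau$. Taking annihilators and using Lemma
\ref{lem.perp}, this becomes $0^*\subseteq\ker F^e$.
\end{proof}

If $A$ is $F$--rational, then $0^*=0$ by \cite{Smi}, and therefore $H$ is
$D_R$--simple.

\subsection{Base change and globalization}

\begin{proposition}\label{prop.base}
Let $S$ be a localization of $R$, or the completion of $R$ if $R$ is local.
Assume that $IS$ is prime. Then the modules $\tau$ and $\Ll$ of the pair
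$(S,IS)$ are $S\otimes_R\tau$ and $S\otimes_R\Ll$. In particular, the
parameter test module of an analytically irreducible $A$ commutes with
completion.
\end{proposition}

\begin{proof}
By flatness, the modules $H$ and $\omega$ of $(S,IS)$ are $S\otimes H$ and
$\omega S\subseteq S/IS$. A basis of $R$ over $R^p$ is also a basis of $S$
over $S^p$. So for $\fa\subseteq\omega$, every element of $\fa S$ is a sum of
elements $s^pz$ with $s\in S$ and $z\in\fa$. It follows that
$C(\fa S)=C(\fa)S$. It also follows that \eqref{eq.dual} holds on $\omega S$,
since both sides are additive and $S^p$--linear in $z$. Thus the same $g$
serves for $S$, and $C^e(g^3\omega S)=\tau S$ for $e\gg0$. Now apply
Proposition \ref{prop.tau} and Theorems \ref{thm.union} and \ref{thm.tight}.
\end{proof}

\begin{corollary}
Let $X$ be a regular noetherian $F$--finite scheme and $Y$ an integral closed
subscheme of codimension $c$. Then $\Hh^c_Y(\Oo_X)$ has a smallest nonzero
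quasi-coherent $\Dd_X$--submodule. Its stalk at $y\in Y$ is
$\Ll(\Oo_{Y,y},\Oo_{X,y})$.
\end{corollary}

\begin{proof}
Cover $X$ by affine open sets $\Spec R$ with $R$ free over $R^p$. Take
$\Ll(A,R)$ on those that meet $Y$, and $0$ on the others. By Proposition
\ref{prop.base} these modules glue, and the resulting sheaf has the stated
stalks.

A nonzero quasi-coherent $\Dd_X$--submodule $N$ meets the annihilator of the
ideal of $Y$ nontrivially. By Lemma \ref{lem.omega} this annihilator is a
torsion free $\Oo_Y$--module, so $N$ is nonzero at the generic point of $Y$.
By the Main Theorem, $N$ contains $\Ll(A,R)$ on every chart that meets $Y$.
\end{proof}

\end{document}
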